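\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

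\begin{document}

\title[Nonlocal equations with measure data for all exponents]{Semilinear nonlocal elliptic equations with measure data: \\ uniqueness and multiplicity for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet problem for $\Lb u=u^p+\lambda\mu$ in a bounded domain of $\R^N$, with $\Lb$ a nonlocal operator and $\mu$ a positive measure, is solvable for $\lambda$ up to a threshold $\lambda^*$. For $p$ below a critical exponent $p^*$, and under restrictions on $\Lb$ and $N$, Huynh and Nguyen proved multiplicity for $\lambda<\lambda^*$ and uniqueness for $\lambda=\lambda^*$. We treat every $p>1$ and assume only that the Green kernel is symmetric and satisfies two-sided estimates. We show that there are always at least two solutions for $\lambda<\lambda^*$, and continuum many if $p\ge p^*$ and $N\geq2$. For $N\ge2$, the solution at $\lambda^*$ is unique for all data if and only if $p<p^*$; for every $p$ it is unique under an integrability condition on the potential of $\mu$. The main tool is a construction of solutions which blow up along Cantor sets of critical dimension. It also gives positive very weak solutions of $-\Delta u=u^p$, smooth in the domain and singular on the boundary, for all $N\ge3$ and $p\ge\frac{N+1}{N-1}$.
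\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the number of nonnegative solutions of
\begin{equation}\label{P}
\left\{\begin{aligned}
\Lb u&=u^p+\lambda\mu &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,\text{ or in }\R^N\setminus\Omega\text{ if applicable}.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded $C^2$ domain, $p>1$, $\lambda\ge0$ and $\mu$ is a positive Radon measure. The operator $\Lb$ has order $2s$, and its Green kernel vanishes at the boundary like the power $\gamma$ of the distance (see Subsection \ref{sec:assumption}). The Laplacian and the usual fractional Laplacians are examples. Three exponents play a role:
\begin{equation}\label{exponents}
p^*:=\frac{N+\gamma}{N+\gamma-2s}\ <\ p_0:=\frac{N}{N-2s}\ <\ p_S:=\frac{N+2s}{N-2s}.
\end{equation}

\noindent\textbf{Related works.} For the Laplacian and a Dirac mass, problem \eqref{P} goes back to Lions \cite{Lions}. Second solutions for singular data were found in \cite{FS,NS} and, for the fractional Laplacian, in \cite{CQ}; stable L\'evy operators are treated in \cite{DK}. Kalton and Verbitsky \cite{KV} characterized the measures for which the problem is solvable for small $\lambda$ (see also \cite{BC}).

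Our starting point is the paper of Huynh and Nguyen \cite{HN}. For $p<p^*$ they found a threshold $\lambda^*$ for the solvability of \eqref{P}. They proved \cite[Theorem 3.4]{HN} that there is a second solution for $0<\lambda<\lambda^*$ and exactly one solution for $\lambda=\lambda^*$. Besides the kernel estimates and $p<p^*$, that theorem requires $\Lb$ to be positive with form domain $H^s_{00}(\Omega)$. It also requires $N\ge4s$ if $\gamma<2s$, and $N\ge4s(1+\gamma)-\gamma$ otherwise.

Uniqueness at the threshold was proved by Martel \cite{Martel} for $-\Delta u=\lambda f(u)$, and in \cite{CF} for the half Laplacian. For equations in $\R^N$ with a measure as forcing term, it was proved in \cite{IOS,IK} for exponents below that of Joseph and Lundgren.

Singular solutions of $-\Delta u=u^p$ with interior singularities were constructed by Pacard \cite{Pacard}, Mazzeo and Pacard \cite{MP} and Chen and Lin \cite{CL}. For the fractional Laplacian and $p=p_0$, see Chan and DelaTorre \cite{CD} and Chen and Hajaiej \cite{CH}. Del Pino, Musso and Pacard \cite{DMP} obtained solutions singular on a boundary submanifold of codimension $m$ in $\R^N$, for $p$ equal to or slightly above $\frac{m+1}{m-1}$. Very recently, Song and Zou \cite{SZ} obtained isolated boundary singularities for all $p^*\le p<p_S$. Ao, Katayama and Wei \cite{AKW} treated points and submanifolds for $\frac{m+1}{m-1}<p<\frac{m+2}{m-2}$, $m\ge3$, under a nondegeneracy condition which they verify in part of this range. These constructions start from a model solution for the particular operator.

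\medskip
\noindent\textbf{Aim of the paper.} We remove all the additional assumptions from \cite[Theorem 3.4]{HN} and determine what becomes of its two conclusions when $p\ge p^*$. Multiplicity persists for every exponent, in a much stronger form. Uniqueness at the threshold persists for moderately singular data, but fails in general.

\section{Preliminaries, assumption and examples}

We write $\delta(x)=\dist(x,\partial\Omega)$ and $p'=p/(p-1)$. The letters $c,C$ stand for positive constants, and $f\sim g$ means $cg\le f\le Cg$. Relations between functions hold almost everywhere. If $B$ is a ball, $tB$ is the concentric ball with $t$ times the radius.

\subsection{Function spaces}
For a weight $\eta>0$ we set $L^q(\Omega,\eta)=L^q(\Omega;\eta\,dx)$. The cone $\M^+(\Omega,\delta^\gamma)$ consists of the positive Radon measures $\nu$ on $\Omega$ with $\|\nu\|:=\int_\Omega\delta^\gamma d\nu<\infty$.

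\subsection{Main assumption}\label{sec:assumption}
The operator $\Lb$ enters only through its Green operator
\[
\G[\nu](x):=\int_\Omega G(x,y)\,d\nu(y),\qquad \G[f]:=\G[f\,dx].
\]
Throughout the paper we assume the following, and nothing else.
\begin{itemize}
\item[(G)] The kernel $G$ is Borel measurable and symmetric, and for some $s,\gamma\in(0,1]$ with $N>2s$,
\[
G(x,y)\sim\frac1{|x-y|^{N-2s}}\Big(\frac{\delta(x)}{|x-y|}\wedge1\Big)^\gamma\Big(\frac{\delta(y)}{|x-y|}\wedge1\Big)^\gamma\qquad\text{for all }x\ne y.
\]
\end{itemize}
This is assumption (G2) of \cite{HN}. We put $G(x,x)=\infty$. The kernel need not be continuous or positive definite.

\subsection{Some examples}
Assumption (G) holds for the Laplacian ($s=\gamma=1$, $N\geq3$) and for the restricted ($\gamma=s$), spectral ($\gamma=1$) and censored ($\gamma=2s-1$, $s>\frac12$) fractional Laplacians. References and further examples are in \cite[Sections 2 and 9]{HN}.

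\section{Formulation of the problem, features and main results}

\noindent\textbf{Formulation of the problem.} From now on $\mu\in\M^+(\Omega,\delta^\gamma)$ and $\|\mu\|=1$. We use the same notion of solution as \cite{HN}; it originates in \cite{BV}.

\begin{definition}
A \emph{(weak-dual) solution} of \eqref{P} is a function $0\le u\in L^p(\Omega,\delta^\gamma)$ such that
\[
\int_\Omega u\xi\,dx=\int_\Omega u^p\,\G[\xi]\,dx+\lambda\int_\Omega\G[\xi]\,d\mu\qquad\text{whenever }\xi/\delta^\gamma\in L^\infty(\Omega).
\]
\end{definition}

By Fubini's theorem and Lemma \ref{lem:kernel}(ii) below, this identity is equivalent to
\begin{equation}\label{IE}
u=\G[u^p]+\lambda\G[\mu].
\end{equation}
A \emph{supersolution} is an a.e.\ finite function $w\ge0$ with $w\ge\G[w^p]+\lambda\G[\mu]$. Put
\[
\lambda^*:=\sup\{\lambda\ge0:\ \eqref{P}\text{ has a solution}\}.
\]
This number is finite, and a minimal solution $\underline u_\lambda$ exists for $0\le\lambda\le\lambda^*$ (Lemma \ref{lem:minimal}). For $p\ge p^*$ the threshold may vanish. By \cite{KV} it is positive exactly when $\G[\G[\mu]^p]\le C\G[\mu]$, but we do not use this fact.

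\medskip
\noindent\textbf{Features.} Three points make the problem harder than in the range $p<p^*$.
\begin{itemize}
\item The potential $\underline u_\lambda^{p-1}$ may be of Hardy type, so the linearized problem lacks compactness.
\item For $p>p_S$ the usual variational methods do not apply.
\item Assumption (G) provides no scaling and no model solution from which to perturb.
\end{itemize}

\medskip
\noindent\textbf{Main results.}

\begin{theorem}[Multiplicity]\label{th:mult}
Assume {\rm(G)}. For every $p>1$ and $0\le\lambda<\lambda^*$, problem \eqref{P} has at least two solutions. More precisely:

{\sc 1. The case $p<p_S$.} There is a solution $\widetilde u_\lambda>\underline u_\lambda$ with $\widetilde u_\lambda-\underline u_\lambda\in L^{p+1}(\Omega)$. If $p<p^*$, then every solution satisfies
\begin{equation}\label{apriori}
\lambda\G[\mu]\le u\le2\lambda\G[\mu]+C\delta^\gamma,
\end{equation}
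with $C$ independent of $u$, $\lambda$ and $\mu$.

{\sc 2. The case $p\ge p^*$.} If $N=1$, assume $p\ge p_0$. Then every neighborhood of $\underline u_\lambda$ in $L^p(\Omega,\delta^\gamma)$ contains continuum many solutions.
\end{theorem}

\begin{theorem}[Uniqueness and nonuniqueness at the threshold]\label{th:ext}
Assume {\rm(G)}.

{\sc 1. Uniqueness.} Let $p>1$ and suppose that
\begin{equation}\label{V}
\lim_{M\to\infty}\ \esssup_\Omega\ \frac{\G\big[\one_{\{\G[\mu]>M\delta^\gamma\}}\,\G[\mu]^p\big]}{\G[\mu]}=0 .
\end{equation}
Then $\lambda^*>0$, and \eqref{P} has exactly one solution for $\lambda=\lambda^*$. Condition \eqref{V} holds for every $\mu$ if $p<p^*$. For arbitrary $p$, it holds if $\G[\mu]\in L^r(\Omega)$ for some $r>\frac{N(p-1)}{2s}$.

{\sc 2. Nonuniqueness.} Let $p\ge p^*$, and $p\ge p_0$ if $N=1$. There is a datum $\mu$ with $\lambda^*>0$ for which \eqref{P} has continuum many solutions at $\lambda=\lambda^*$.
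\end{theorem}

The second parts of both theorems come from solutions that are singular on a subset of $F$, where $F$ is either the boundary or the domain. We set
\begin{equation}\label{F}
(F,n,\beta)=(\partial\Omega,N-1,\gamma)\ \text{ or }\ (\Omega,N,0),\qquad d:=N+\beta-2sp',\qquad \alpha:=\beta+\frac{2s}{p-1},
\end{equation}
and call $F$ \emph{admissible} if $0\le d<n$. Thus $\Omega$ is admissible if and only if $p\ge p_0$, and $\partial\Omega$ is admissible if and only if $p\ge p^*$ and $2sp'>1+\gamma$. If $N\ge2$ and $p^*\le p<p_0$, then $2sp'>N\ge1+\gamma$. So an admissible $F$ exists under the hypotheses of Theorems \ref{th:mult}(2) and \ref{th:ext}(2). For a compact set $E\subset\overline\Omega$, put
\[
\Phi_E(x):=\dist(x,E)^{-\alpha}\Big(\log\frac{2\diam\Omega}{\dist(x,E)}\Big)^{-\frac1{p-1}}.
\]

\begin{theorem}[Singular solutions]\label{th:sing}
Assume {\rm(G)} and let $F$ be admissible. Every nonempty relatively open subset of $F$ contains a compact set $E$, of positive and finite $d$-dimensional Hausdorff measure, such that \eqref{P} with $\lambda=0$ has a solution
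\[
u\sim\delta^\gamma\,\Phi_E\qquad\text{in }\Omega.
\]
\end{theorem}

For the Laplacian with $N\geq3$, the boundary is admissible for all $p\ge\frac{N+1}{N-1}$. We then obtain a positive very weak solution of $-\Delta u=u^p$ which is smooth in $\Omega$ and vanishes on $\partial\Omega\setminus E$. It tends to infinity nontangentially at every point of a set $E\subset\partial\Omega$ of dimension $N-\frac{p+1}{p-1}$. Unlike \cite{DMP,SZ,AKW}, this needs no upper bound on $p$ and no nondegeneracy. On the other hand, for $d>0$ our singular sets are Cantor sets, not prescribed points or submanifolds.

Two questions remain open. For $N=1$ and $p^*\le p<p_0$, we obtain two solutions below the threshold, but neither continuum many nor an example of nonuniqueness at the threshold. Also, we do not characterize the data for which uniqueness at the threshold holds when $p\ge p^*$.

We describe the ideas of the proofs. For uniqueness we use Martel's observation \cite{Martel} that the average of two solutions is a strict supersolution; convexity then replaces the usual truncation and spectral arguments. For $p<p_S$ we combine the dual variational method \cite{CE} with minimization on a Nehari set (see \cite{SW}). The noncompact part of the problem is controlled by a Schur test built from $\underline u_{\lambda^*}-\underline u_\lambda$.

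For $p\ge p^*$ we prescribe the mass of the singular part of the source in each ball of a Cantor construction, going from large scales to small ones. The normalized masses obey a recursion $\rho_k-\rho_{k+1}\sim\rho_k^p$. Hence they tend to zero, and no measure is left on the limit set. Only the bounded ratio between the singular part and its expected size is unknown, and Schauder's theorem finds it. The recursion is a discrete analogue of the first order equation behind the logarithmic singularities at $p=p_0$, see \cite{Aviles,Pacard} and especially \cite{CD}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:green} collects kernel estimates. Section \ref{sec:unique} contains the proofs of Theorem \ref{th:ext}(1) and of \eqref{apriori}, and Section \ref{sec:second} completes the proof of Theorem \ref{th:mult}(1). Singular solutions are constructed in Section \ref{sec:sing}. They are applied in Section \ref{sec:super} to prove Theorems \ref{th:mult}(2) and \ref{th:ext}(2).

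\section{Green kernel}\label{sec:green}

It is often convenient to divide by $\delta^\gamma$, as in \cite{KV}. Put
\[
K(x,y):=\frac{G(x,y)}{\delta(x)^\gamma\delta(y)^\gamma},\quad d\sigma:=\delta^{\gamma(p+1)}dx,\quad \K[f](x):=\int_\Omega K(x,y)f(y)\,d\sigma(y),\quad H:=\frac{\G[\mu]}{\delta^\gamma}.
\]
For $U=u/\delta^\gamma$ we have $\int_\Omega U^pd\sigma=\int_\Omega u^p\delta^\gamma dx$, and \eqref{IE} becomes
\begin{equation}\label{NE}
U=\K[U^p]+\lambda H.
\end{equation}
We speak of solutions and supersolutions of \eqref{NE} accordingly.

The estimates of this section are known, or are small variants of those in \cite[Section 4]{HN}. We include the short proofs.

\begin{lemma}\label{lem:kernel}
{\rm(i)} We have $K(x,y)\sim|x-y|^{2s-N}\big(|x-y|+\delta(x)+\delta(y)\big)^{-2\gamma}$. In particular,
\[
K\ge c,\qquad K(x,y)\delta(y)^{2\gamma}\le C|x-y|^{2s-N},\qquad G(x,y)\le C\delta(y)^\gamma|x-y|^{2s-N-\gamma}.
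\]

{\rm(ii)} We have $\G[\delta^\gamma]\le C\delta^\gamma$ and $\K[1]\le C$. Hence $H$ is finite a.e., and so is $\K[f]$ for $f\in L^1(\sigma)$.

{\rm(iii)} We have $G(x,y)G(y,z)\le C\,G(x,z)\big(|x-y|^{2s-N}+|y-z|^{2s-N}\big)$.
\end{lemma}

\begin{proof}
Since $\delta$ is $1$-Lipschitz, $|x-y|+\delta(x)\sim|x-y|+\delta(x)+\delta(y)$. Together with (G) this gives (i). The bounds in (ii) follow by integrating the second inequality in (i), and the finiteness follows from them by symmetry and Fubini's theorem.

If $|x-y|\ge\frac12|x-z|$, then (i) gives $K(x,y)\le CK(x,z)$. Otherwise $|y-z|\ge\frac12|x-z|$ and $K(y,z)\le CK(x,z)$. In both cases
\[
K(x,y)K(y,z)\le CK(x,z)\big(K(x,y)+K(y,z)\big).
\]
Multiplying by $\delta(x)^\gamma\delta(y)^{2\gamma}\delta(z)^\gamma$ and using (i), we obtain (iii).
\end{proof}

\begin{lemma}\label{lem:small}
Let $\nu\in\M^+(\Omega,\delta^\gamma)$ and let $S\subset\Omega$ be measurable.

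{\rm(i)} If $p<p^*$ and $\epsilon:=2s-(p-1)(N+\gamma-2s)$, then $\epsilon>0$ and
\[
\G[\one_S\G[\nu]^p]\le C|S|^{\epsilon/N}\|\nu\|^{p-1}\G[\nu].
\]

{\rm(ii)} If $r>\frac{N(p-1)}{2s}$, then $\G[\one_S\G[\nu]^p]\le C\|\one_S\G[\nu]\|_{L^r(\Omega)}^{p-1}\,\G[\nu]$.
\end{lemma}

\begin{proof}
(i) By Jensen's inequality for the measure $\delta^\gamma d\nu$ and by Lemma \ref{lem:kernel}(i),
\[
\G[\nu](y)^p\le C\|\nu\|^{p-1}\int_\Omega G(y,z)|y-z|^{\epsilon-2s}d\nu(z).
\]
Multiply by $G(x,y)$, integrate over $y\in S$ and apply Lemma \ref{lem:kernel}(iii). The claim follows because
\[
\int_S\big(|x-y|^{2s-N}+|y-z|^{2s-N}\big)|y-z|^{\epsilon-2s}dy\le2\int_S\big(|x-y|^{\epsilon-N}+|y-z|^{\epsilon-N}\big)dy\le C|S|^{\epsilon/N}.
\]

(ii) For $V\ge0$, Lemma \ref{lem:kernel}(iii) gives $\G[V\G[\nu]]\le C\G[\nu]\sup_z\int_\Omega|y-z|^{2s-N}V(y)\,dy$. Take $V=\one_S\G[\nu]^{p-1}$ and use H\"older's inequality with the exponent $\frac r{p-1}>\frac N{2s}$.
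\end{proof}

\section{Semilinear equations: minimal solutions and uniqueness}\label{sec:unique}

The next lemma is standard, compare \cite[Section 6]{HN}.

\begin{lemma}\label{lem:minimal}
Let $p>1$. Every supersolution $w$ of \eqref{P} satisfies $\lambda+\int_\Omega w^p\delta^\gamma dx\le C$, with $C$ independent of $w,\lambda,\mu$. Supersolutions exist if and only if $0\le\lambda\le\lambda^*$, and then there is a solution $\underline u_\lambda$ which lies below all of them. If $\lambda^*>0$, then $\underline u_\lambda\le(\lambda/\lambda^*)\,\underline u_{\lambda^*}$.
\end{lemma}

\begin{proof}
Let $W=w/\delta^\gamma$ and $A=\int_\Omega W^pd\sigma$. Since $K\ge c$, we have $W\ge c(A+\lambda)$. Hence $A$ is finite and $A\ge c(A+\lambda)^p$, which gives the bound.

If a supersolution exists, the iteration $u_0=0$, $u_{j+1}=\G[u_j^p]+\lambda\G[\mu]$ increases to a solution lying below every supersolution. A solution for some parameter is a supersolution for all smaller ones. So $\underline u_\lambda$ exists for $\lambda<\lambda^*$ and increases with $\lambda$. By the uniform bound and monotone convergence, there is a solution for $\lambda=\lambda^*$ as well. Finally, $(\lambda/\lambda^*)\underline u_{\lambda^*}$ is a supersolution for the parameter $\lambda$.
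\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{th:ext}(1)]
The two sufficient conditions for \eqref{V} follow from Lemma \ref{lem:small} with $S=\{H>M\}$, since $|S|\to0$ as $M\to\infty$.

Assume \eqref{V} and put $H_M:=H\one_{\{H>M\}}$. Then $\K[H_M^p]\le\epsilon_MH$, where $\epsilon_M\to0$ as $M\to\infty$. Since $H\ge c$ and $\K[1]\le C$, it follows that $\K[H^p]\le C_HH$ for some constant $C_H$. Fix $\eta>0$ with $2^pC_H\eta^p\le\eta/2$. Then $\eta H$ is a supersolution of \eqref{NE} for $\lambda=\eta/2$, so $\lambda^*>0$.

Let $\Lambda:=\lambda^*+1$ and choose $M$ with $2^p\Lambda^p\epsilon_M\le\eta/2$. The function $W_1:=\Lambda H_M+\eta H$ satisfies $\K[W_1^p]\le\eta H$. As $H_M\geq H-M$, we get
\[
W_1\ge\K[W_1^p]+\Lambda H-\Lambda M.
\]
Suppose that \eqref{NE} has two different solutions $U_1,U_2$ for $\lambda=\lambda^*$, and let $W_0:=\frac12(U_1+U_2)$. The function $\frac12(U_1^p+U_2^p)-W_0^p$ is nonnegative, and positive on a set of positive measure. Since $K\ge c$, there is $c_0>0$ with
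\[
W_0\ge\K[W_0^p]+\lambda^*H+c_0 .
\]
Choose $t\in(0,1)$ with $t\Lambda M\le(1-t)c_0$. By convexity, $W:=(1-t)W_0+tW_1$ satisfies
\[
W\ge\K[W^p]+(\lambda^*+t)H.
\]
This contradicts Lemma \ref{lem:minimal}.
\end{proof}

\begin{proof}[\sc Proof of \eqref{apriori}]
The lower bound is clear. By Lemma \ref{lem:minimal}, $u=\G[\nu]$ with $\nu=u^pdx+\lambda\mu$ and $\|\nu\|\le C$. Moreover, the set $S=\{u>M\delta^\gamma\}$ satisfies $\sigma(S)\le CM^{-p}$. Hence $|S|\to0$ as $M\to\infty$, uniformly in $u,\lambda,\mu$. By Lemma \ref{lem:small}(i), we can fix $M$ so that $\G[\one_Su^p]\le u/2$. Then
\[
u\le\lambda\G[\mu]+u/2+M^p\delta^\gamma\,\K[1],
\]
and the upper bound follows.
\end{proof}

\section{Semilinear equations: a second solution below the Sobolev exponent}\label{sec:second}

In this section $p<p_S$ and $0\le\lambda<\lambda^*$. We write
\[
b:=\underline u_\lambda,\qquad \bar b:=\underline u_{\lambda^*},\qquad \zeta:=\bar b-b,\qquad a:=\frac{\bar b^p-b^p}{\zeta},\qquad t_0:=\frac{\lambda}{\lambda^*}.
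\]
By Lemma \ref{lem:minimal}, $0\le b\le t_0\bar b$ and $\bar b>0$. Subtracting the equations for $\bar b$ and $b$, we see that
\begin{equation}\label{schur}
\G[a\zeta]\le\zeta,\qquad \zeta\sim\bar b,\qquad a\sim\bar b^{\,p-1}.
\end{equation}

\subsection{Mapping properties}
Let $q:=\frac{p+1}p$, $Y:=L^2(\Omega,a^{-1})$ and $Z:=L^q(\Omega)$. The dual spaces are $Y'=L^2(\Omega,a)$ and $Z'=L^{p+1}(\Omega)$. Both $Y$ and $Z$ embed continuously in $L^1(\Omega,\delta^\gamma)$, because $a\delta^{2\gamma}$ is integrable.

\begin{lemma}\label{lem:map}
The operator $\G:Y\to Y'$ has norm at most $1$. The operators $\G:Z\to Z'$ and $\G:Z\to Y'$ are compact.
\end{lemma}

\begin{proof}
For $r>1$, H\"older's inequality and \eqref{schur} give $|\G[a\psi]|^r\le\zeta^{r-1}\G[a\zeta^{1-r}|\psi|^r]$. Multiply by $a\zeta^{2-r}$, integrate, and use symmetry and \eqref{schur} again. This yields
\[
\int_\Omega|\G[a\psi]|^r\,a\zeta^{2-r}dx\le\int_\Omega|\psi|^r\,a\zeta^{2-r}dx .
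\]
The case $r=2$ is the first assertion. For $r=p+1$ the weight $a\zeta^{1-p}$ is comparable to $1$, so
\begin{equation}\label{Lp1}
\|\G[a\psi]\|_{Z'}\le C\|\psi\|_{Z'}.
\end{equation}

The kernel $G\one_{\{|x-y|\ge\varepsilon\}}$ is bounded and therefore defines a compact operator from $Z$ to $Z'$. By Young's inequality, the remaining part of $\G$ has norm at most $C\||x|^{2s-N}\|_{L^{(p+1)/2}(B(0,\varepsilon))}$. This tends to zero with $\varepsilon$ because $p<p_S$. So $\G:Z\to Z'$ is compact.

Finally, \eqref{Lp1} gives, for $g\in Z$,
\[
\|\G[g]\|_{Y'}^2=\int_\Omega g\,\G\big[a\,\G[g]\big]dx\le C\|g\|_Z\|\G[g]\|_{Z'},
\]
where Fubini's theorem is justified by the same estimate for $|g|$. The compactness of $\G:Z\to Y'$ follows.
\end{proof}

\subsection{The dual functional}
For $t\ge0$ let
\[
\kappa(t):=(b^p+t)^{1/p}-b,\qquad J(t):=\int_0^t\kappa(\tau)\,d\tau ,
\]
where the dependence on $x$ is not displayed. We look for $f>0$ with $\kappa(f)=\G[f]$. The function $\kappa$ is increasing and strictly concave, with $0\le\kappa(t)\le t^{1/p}$. Hence $\frac12t\kappa(t)\le J(t)\le t\kappa(t)$.

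On $[0,t_0]$ we have $p\tau^{p-1}<\frac{1-\tau^p}{1-\tau}$. So there are $\epsilon>0$ and $\theta\in(0,1)$ such that $p(b+\epsilon\bar b)^{p-1}\le\theta a$. Put $m:=(b+\epsilon\bar b)^p-b^p$, and note that $m\ge\epsilon^pb^p$. Then
\begin{align}
\kappa'(t)&\ge(\theta a)^{-1} &&\text{for }0<t\le m,\label{k1}\\
\kappa(t)\ge ct^{1/p},\qquad J(t)-\tfrac12t\kappa(t)&\ge ct^q &&\text{for }t\ge m.\label{k2}
\end{align}
Indeed, \eqref{k1} follows from $\kappa'=1/(p(b+\kappa)^{p-1})$. As for \eqref{k2}, the quantities $t^{-1/p}\kappa(t)$ and $t^{-q}(J(t)-\frac12t\kappa(t))$ are positive continuous functions of $b^p/t\in[0,\epsilon^{-p}]$.

Define
\[
\cE(f):=\int_\Omega f\kappa(f)\,dx,\qquad \cP:=\{f\ge0:\cE(f)<\infty\},\qquad \cB(f,g):=\int_\Omega f\,\G[g]\,dx .
\]
The functional $\cE$ is monotone, and $\cE(tf)\le t^2\cE(f)$ for $t\ge1$. So $\cP$ is a convex cone; it contains all bounded nonnegative functions. We split $f\in\cP$ as $f=f^\flat+f^\sharp$, with $f^\flat:=f\wedge m$. By \eqref{k1} and \eqref{k2},
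\begin{equation}\label{coerc}
\cE(f)\ge\theta^{-1}\|f^\flat\|_Y^2+c\|f^\sharp\|_Z^q .
\end{equation}
By Lemma \ref{lem:map}, $\cB$ is therefore finite on $\cP\times\cP$, and with $\theta_1:=\frac{1+\theta}2<1$,
\begin{equation}\label{gap}
\cB(f,f)\le\|f^\flat\|_Y^2+2\|f^\flat\|_Y\|\G[f^\sharp]\|_{Y'}+\cB(f^\sharp,f^\sharp)\le\theta_1\cE(f)+\cR(f^\sharp).
\end{equation}
Here $\cR(g):=C\|\G[g]\|_{Y'}^2+\cB(g,g)$. It satisfies $\cR(g)\le C\|g\|_Z^2$, and $\cR(g_j)\to0$ if $g_j\rightharpoonup0$ in $Z$. Our functional is
\[
I(f):=\int_\Omega J(f)\,dx-\frac12\cB(f,f),\qquad f\in\cP.
\]

\begin{lemma}\label{lem:lsc}
Let $f_j\in\cP$ satisfy $\sup_j\cE(f_j)<\infty$ and $f_j\rightharpoonup f$ in $L^1(\Omega,\delta^\gamma)$. Then $f\in\cP$ and $I(f)\le\liminf_jI(f_j)$.
\end{lemma}

\begin{proof}
By \eqref{coerc}, we may assume that $I(f_j)$ converges, that $f_j^\flat\rightharpoonup g_1$ in $Y$ and that $f_j^\sharp\rightharpoonup g_2$ in $Z$. Then $f=g_1+g_2$, with $0\le g_1\le m$ and $g_2\ge0$.

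Put $\widetilde J(t):=J(m+t)-J(m)$. For $h_1\in Y$ and $h_2\in Z$ with $0\le h_1\le m$ and $h_2\ge0$, let
\begin{align*}
\widetilde I(h_1,h_2):={}&\int_\Omega\Big(J(h_1)-\frac{h_1^2}{2a}\Big)dx+\frac12\big(\|h_1\|_Y^2-\cB(h_1,h_1)\big)+\int_\Omega\widetilde J(h_2)\,dx\\
&-\cB(h_1,h_2)-\frac12\cB(h_2,h_2).
\end{align*}
Then $I(f_j)=\widetilde I(f_j^\flat,f_j^\sharp)$. By \eqref{k1} and Lemma \ref{lem:map}, the first three terms are nonnegative and convex. They are strongly lower semicontinuous, hence weakly so. The last two terms are sequentially weakly continuous by Lemma \ref{lem:map}. Thus $\widetilde I(g_1,g_2)\le\lim_jI(f_j)<\infty$.

Since $\kappa$ is increasing and $g_1\le m$, we have $J(f)\le J(g_1)+\widetilde J(g_2)$. Hence $f\in\cP$ and $I(f)\le\widetilde I(g_1,g_2)$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{th:mult}(1)]
Let $\cN:=\{f\in\cP\setminus\{0\}:\cE(f)=\cB(f,f)\}$.

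\textbf{Step 1.} Each ray in $\cP$ meets $\cN$ exactly once.

Let $f\in\cP\setminus\{0\}$. For $t>0$,
\[
\frac{d}{dt}I(tf)=t\big(t^{-2}\cE(tf)-\cB(f,f)\big).
\]
The function $t^{-2}\cE(tf)$ is continuous and strictly decreasing, and it tends to $0$ as $t\to\infty$, whereas $\cB(f,f)>0$. By \eqref{coerc} and \eqref{gap},
\[
\cB(tf,tf)\le\theta_1\cE(tf)+C\cE(tf)^{2/q}.
\]
Since $q<2$, the right-hand side is less than $\cE(tf)$ for small $t$. So there is a unique $t(f)>0$ with $t(f)f\in\cN$, and it maximizes $t\mapsto I(tf)$.

\textbf{Step 2.} The infimum of $I$ over $\cN$ is attained.

For $f\in\cN$, \eqref{gap} and \eqref{k2} give
\begin{gather}
(1-\theta_1)\cE(f)\le\cR(f^\sharp)\le C\|f^\sharp\|_Z^2\le C\cE(f)^{2/q},\label{neh}\\
I(f)=\int_\Omega\Big(J(f)-\frac12f\kappa(f)\Big)dx\ge c\|f^\sharp\|_Z^q.\notag
\end{gather}
Hence $c\le\cE(f_j)\le C$ along a minimizing sequence $\{f_j\}\subset\cN$. We may assume that $f_j^\flat\rightharpoonup g_1$ in $Y$ and $f_j^\sharp\rightharpoonup g_2$ in $Z$. If $g_2$ were zero, \eqref{neh} would give $\cE(f_j)\to0$. So $g:=g_1+g_2\ne0$, and $g\in\cP$ by Lemma \ref{lem:lsc}.

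Let $t=t(g)$. Applying Lemma \ref{lem:lsc} to $\{tf_j\}$ and then Step 1, we get
\[
I(tg)\le\liminf_jI(tf_j)\le\lim_jI(f_j)=\inf_\cN I .
\]
Thus $f:=tg$ is a minimizer.

\textbf{Step 3.} The minimizer satisfies $\kappa(f)=\G[f]$.

Let $S\subset\Omega$ be measurable, and let $h=\one_S$ or $h=-f\one_S$. For $0<\tau<\frac12$ put $f_\tau:=f+\tau h\in\cP\setminus\{0\}$ and $t_\tau:=t(f_\tau)$. For fixed $t$, the quantity $t^{-2}\cE(tf_\tau)-\cB(f_\tau,f_\tau)$ is continuous in $\tau$. At $\tau=0$ it is positive for $t<1$ and negative for $t>1$. Hence $t_\tau\to1$ as $\tau\to0$.

We have $I(t_\tau f_\tau)\ge I(f)\ge I(t_\tau f)$. By dominated convergence,
\[
0\le\lim_{\tau\to0}\frac{I(t_\tau f_\tau)-I(t_\tau f)}{\tau}=\int_\Omega\big(\kappa(f)-\G[f]\big)h\,dx .
\]
The first choice of $h$ gives $\kappa(f)\ge\G[f]>0$, so $f>0$. The second choice then gives equality.

\textbf{Step 4.} Put $v:=\kappa(f)>0$. Then $f=(b+v)^p-b^p$ and $v=\G[f]$, so $\widetilde u_\lambda:=b+v$ satisfies \eqref{IE}. It belongs to $L^p(\Omega,\delta^\gamma)$ by Lemma \ref{lem:minimal}. Since $v^p\le f$, we have $\int_\Omega v^{p+1}dx\le\cE(f)<\infty$. Estimate \eqref{apriori} was proved in Section \ref{sec:unique}.
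\end{proof}

\section{Singular solutions}\label{sec:sing}

In this section $F$ is admissible and $n,\beta,d,\alpha$ are as in \eqref{F}. Note that
\begin{equation}\label{dalpha}
d+\alpha=N-2s+2\beta,\qquad d+p\alpha=N+\beta(p+1).
\end{equation}
We fix a ball $B_0=B(z_0,r_0)$ with $z_0\in F$ and $r_0$ small. If $F=\Omega$, we require $2B_0\subset\Omega$. Measures on $\Omega$ are extended by zero, and statements about functions on a ball refer to its intersection with $\Omega$.

\subsection{Trees of balls}
Let $\vartheta\in(0,\frac18]$ be such that $L:=\vartheta^{-d}$ is an integer, and put $r_k:=r_0\vartheta^k$. A \emph{tree in $B_0$} is a sequence of families $\T_k$, $k\geq0$, of open balls of radius $r_k$ centered on $F$, with the following properties. First, $\T_0=\{B_0\}$. Second, $\T_{k+1}$ consists of $L$ \emph{children} of each $B\in\T_k$, whose centers lie in $\frac14B$ and are at mutual distance at least $4r_{k+1}$.

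The doubles of the children of $B$ are then disjoint and contained in $\frac12B$. Put
\[
E:=\bigcap_k\bigcup_{B\in\T_k}\overline B,\qquad A_B:=(\Omega\cap B)\setminus\bigcup_{B'\text{ child of }B}B' .
\]
The set $E\subset F$ is compact. It has positive and finite $d$-dimensional Hausdorff measure, as one sees from the covers $\T_k$ and from the measure giving mass $L^{-k}$ to each ball of $\T_k$. In particular $\sigma(E)=0$. The sets $A_B$ form a partition of $(\Omega\cap B_0)\setminus E$.

\begin{lemma}\label{lem:trees}
Let $\omega$ be a finite positive measure on $\Omega$ and $d<d_1<n$. There is a family of trees in $B_0$, indexed by $\{0,1\}^\N$, whose limit sets are pairwise disjoint and whose balls of generation $k$ satisfy $\omega(B)\le Cr_k^{d_1}$.
\end{lemma}

\begin{proof}
Let $B\subset B_0$ be a ball of radius $r$ centered on $F$. Since $F$ is an $n$-dimensional $C^2$ manifold, $F\cap\frac14B$ contains at least $c\vartheta^{-n}$ points at mutual distance at least $4\vartheta r$, where $c$ does not depend on $B$ or $\vartheta$. Fix $\vartheta\le\frac18$ with $L=\vartheta^{-d}\in\N$, so small that $c\vartheta^{-n}\ge\vartheta^{-d_1}+2L$.

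The balls $B'$ of radius $\vartheta r$ around these points are disjoint and lie in $B$. At most $\vartheta^{-d_1}$ of them have $\omega(B')>\vartheta^{d_1}\omega(B)$. Among the others we select two disjoint groups of $L$ balls, labeled $0$ and $1$.

Given $\iota\in\{0,1\}^\N$, start from $B_0$ and at the $k$-th step take the groups labeled $\iota_k$ as children. Then $\omega(B)\le\vartheta^{kd_1}\omega(B_0)$ in generation $k$. If two indices first differ at step $k$, the balls of generation $k$ of the two trees have disjoint doubles. So the limit sets are disjoint.
\end{proof}

Now fix a tree. Constants may depend on $r_0$ and $\vartheta$, but not on the generation. For $B\in\T_k$ we have
\begin{align}
K(x,y)&\ge cr_k^{-d-\alpha} &&\text{for }x,y\in B,\label{Ka}\\
K(x,y)&\le C|x-y|^{-d-\alpha} &&\text{for }x\in\Omega,\ y\in B_0,\label{Kb}\\
\K[\one_B]&\le Cr_k^{(p-1)\alpha} &&\text{in }\Omega,\label{Kc}\\
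\sigma(A_B)&\sim r_k^{d+p\alpha}.\label{Kd}
\end{align}
These follow from Lemma \ref{lem:kernel}(i), \eqref{dalpha} and the bound $\delta^\gamma\le Cr_k^\beta$ on $B$. In the case $F=\Omega$ we also use $\delta\ge r_0$ on $B_0$. For \eqref{Kc}, note that $K(x,y)\delta(y)^{\gamma(p+1)}\le C|x-y|^{2s-N}r_k^{\beta(p-1)}$ for $y\in B$. For the lower bound in \eqref{Kd}, note that $\Omega\cap(B\setminus\frac12B)$ is contained in $A_B$ and contains a ball of radius $r_k/8$ on which $\delta^\gamma\sim r_k^\beta$. If $F=\partial\Omega$, this is the interior ball condition.

Moreover, $\dist(\cdot,E)\sim r_k$ on $A_B$ and $\dist(\cdot,E)\sim1$ outside $B_0$. Using \eqref{Kd} and $L^{j-k}r_j^d=r_k^d$, we obtain
\begin{equation}\label{Phi}
\Phi_E\sim r_k^{-\alpha}(k+1)^{-\frac1{p-1}}\ \text{ on }A_B,\qquad
\int_B\Phi_E^p\,d\sigma\sim r_k^d\sum_{j\ge k}(j+1)^{-p'}\sim r_k^d(k+1)^{-\frac1{p-1}}.
\end{equation}

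\subsection{A potential estimate}

\begin{lemma}\label{lem:pot}
There is $C_1\ge1$, depending only on the tree, the kernel and $p$, with the following property. Let $f\ge0$ vanish outside $B_0$, and put $\rho_B:=r_k^{-d}\int_Bf\,d\sigma$ for $B\in\T_k$. Suppose that for every $k$, every $B\in\T_k$ and every child $B'$ of $B$,
\begin{equation}\label{hyp}
\vartheta^{\alpha/2}\rho_B\le\rho_{B'}\le\rho_B<\infty,\qquad f\le\rho_B\,r_k^{-p\alpha}\ \text{ on }A_B .
\end{equation}
Then
\[
C_1^{-1}\rho_B\,r_k^{-\alpha}\le\K[f]\le C_1\rho_B\,r_k^{-\alpha}\ \text{ on }A_B,\qquad \K[f]\le C_1\rho_{B_0}\ \text{ on }\Omega\setminus B_0 .
\]
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{Ka}. For the upper bound let $x\in A_B$, and let $B_0\supset B_1\supset\dots\supset B_k=B$ be the ancestors of $B$. We divide $B_0$ into three parts.

The first part is the union of $A_B$, of the sets $A_{B'}$ for the children $B'$ of $B$, and of $A_{B_{k-1}}$ if $k\ge1$. There $f\le C\rho_Br_k^{-p\alpha}$ by \eqref{hyp}. By \eqref{Kc}, this part contributes at most $C\rho_Br_k^{-\alpha}$ to $\K[f](x)$.

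The second part is the union of the grandchildren of $B$. They lie in the balls $\frac12B'$, hence at distance at least $r_{k+1}/2$ from $x$. By \eqref{Kb}, they contribute at most $Cr_k^{-d-\alpha}\int_Bf\,d\sigma=C\rho_Br_k^{-\alpha}$.

Any other point $y\in\Omega\cap B_0$ lies in $B_j\setminus B_{j+1}$ for some $j\le k-1$, and satisfies $|x-y|\ge r_{j+1}/2$. For $j\le k-2$ this holds because $x\in\frac12B_{j+1}$. For $j=k-1$ it holds because $y$ lies in another child of $B_{k-1}$. By \eqref{Kb} and \eqref{hyp}, these points contribute at most
\[
C\sum_{j<k}\rho_{B_j}r_j^{-\alpha}\le C\rho_Br_k^{-\alpha}\sum_{j<k}\vartheta^{\alpha(k-j)/2}\le C\rho_Br_k^{-\alpha}.
\]

Finally, let $x\notin B_0$. We apply \eqref{Kc} on $A_{B_0}$, and \eqref{Kb} on the children of $B_0$, which are at distance at least $r_0/2$ from $x$.
\end{proof}

\subsection{The fixed point argument}
The next proposition is the core of the paper. It adds a singularity along $E$ to any supersolution that has some room to spare in $B_0$, however singular that supersolution is.

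\begin{proposition}\label{prop:main}
Let $\lambda\ge0$ and $\eta>0$. Suppose that $0\le W\in L^p(\sigma)$ is not identically zero and
\begin{equation}\label{strict}
W\ge\K\big[(1+2\eta\one_{B_0})W^p\big]+\lambda H .
\end{equation}
Then, for every tree in $B_0$ and every sufficiently small $\varepsilon>0$, equation \eqref{NE} has a solution $U$ with
\[
\phi\le U\le W+\phi .
\]
Here $\phi$ vanishes outside $B_0$, satisfies $\int_\Omega\phi^pd\sigma\le\varepsilon r_0^d$, and $\phi\sim\Phi_E$ in $B_0$ with constants depending on $\varepsilon$.
\end{proposition}

\begin{proof}
Since $K\ge c$, \eqref{strict} shows that $W$ is bounded below by a positive constant. Hence $\eta\K[\one_{B_0}W^p]\ge c_0$ for some $c_0>0$. Fix $C_0\ge1$ such that
\[
(t_1+t_2)^p\le(1+\eta)t_1^p+C_0t_2^p\qquad\text{for all }t_1,t_2\ge0 .
\]
With $C_1$ from Lemma \ref{lem:pot}, consider the closed convex set
\[
\mathcal X:=\big\{(V,\xi)\in L^1(\sigma)\times L^1(\sigma|_{B_0}):\ 0\le V\le W,\ \ C_1^{-1}\le\xi\le C_1\big\}.
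\]

\textbf{Step 1.} We associate with $(V,\xi)\in\mathcal X$ numbers $\rho_B$ and functions $\phi,f$.

Let $\rho_{B_0}:=\varepsilon$, and let $\phi=f=0$ outside $B_0$. If $\rho_B>0$ has been defined for some $B\in\T_k$, we set
\[
\phi:=\rho_B\,r_k^{-\alpha}\,\xi,\qquad f:=\max\big\{\phi^p,\ (V+\phi)^p-(1+\eta)W^p\big\}\qquad\text{on }A_B,
\]
and, for every child $B'$ of $B$,
\begin{equation}\label{rec}
\rho_{B'}:=\rho_B-r_k^{-d}\int_{A_B}f\,d\sigma .
\end{equation}
Since $V\le W$, we have $\phi^p\le f\le C_0\phi^p$. By \eqref{Kd},
\[
c_2\rho_B^p\le\rho_B-\rho_{B'}\le C_2\rho_B^p,
\]
where $c_2,C_2>0$ do not depend on $\varepsilon$, $B$, $V$ or $\xi$. We take $\varepsilon$ so small that
\begin{equation}\label{eps}
1-C_2\varepsilon^{p-1}\ge\vartheta^{\alpha/2},\qquad C_0C_1^p\varepsilon^{p-1}\le1,\qquad C_1\varepsilon\le c_0 .
\end{equation}
By induction, all $\rho_B$ are defined and lie in $(0,\varepsilon]$, and both inequalities in \eqref{hyp} hold for these numbers. The mean value theorem gives $\rho_{B'}^{1-p}-\rho_B^{1-p}\sim1$. Therefore, uniformly on $\mathcal X$,
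\begin{equation}\label{rho}
\rho_B\sim(\varepsilon^{1-p}+k)^{-\frac1{p-1}}\qquad\text{for }B\in\T_k .
\end{equation}
By \eqref{Phi}, $\phi\sim\Phi_E$ in $B_0$.

\textbf{Step 2.} The numbers $\rho_B$ are the normalized masses of $f$.

Since $Lr_{k+1}^d=r_k^d$, \eqref{rec} can be written as
\[
\rho_Br_k^d=\int_{A_B}f\,d\sigma+\sum_{B'\text{ child of }B}\rho_{B'}r_{k+1}^d .
\]
Iterating down to generation $j$ leaves a remainder of at most $r_k^d\max_{B''\in\T_j}\rho_{B''}$. By \eqref{rho}, it tends to zero as $j\to\infty$. Thus $\int_Bf\,d\sigma=\rho_Br_k^d$ for all $B\in\T_k$, and Lemma \ref{lem:pot} applies to $f$. In particular, $\int_\Omega\phi^pd\sigma\le\int_\Omega f\,d\sigma=\varepsilon r_0^d$.

\textbf{Step 3.} We define a map $T:\mathcal X\to\mathcal X$.

Put $g:=(V+\phi)^p-f$. By the definition of $f$, we have $0\le g\le(1+\eta\one_{B_0})W^p$. Let $T(V,\xi):=(\widetilde V,\widetilde\xi)$, where
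\[
\widetilde V:=\K[g]+\lambda H+\one_{\Omega\setminus B_0}\K[f],\qquad \widetilde\xi:=\frac{\K[f]}{\rho_B\,r_k^{-\alpha}}\ \text{ on }A_B,\ B\in\T_k .
\]
Lemma \ref{lem:pot} gives $C_1^{-1}\le\widetilde\xi\le C_1$. Together with \eqref{eps} and \eqref{strict}, it also gives
\[
0\le\widetilde V\le\K\big[(1+\eta\one_{B_0})W^p\big]+\lambda H+c_0\le W .
\]

\textbf{Step 4.} The map $T$ is continuous and has relatively compact image.

By Step 1 and \eqref{Phi}, all the functions $f$ and $g$ are dominated by the single function $\Psi:=(1+\eta)W^p+C\Phi_E^p\in L^1(\sigma)$. By Lemma \ref{lem:kernel}(ii), $\K[\Psi]<\infty$ a.e.

Take a sequence in $\mathcal X$. Along a subsequence, each $\rho_B$ converges to a positive limit by \eqref{rho}, and $f/\Psi$ and $g/\Psi$ converge weakly$^*$ in $L^\infty(\sigma)$. Then $\K[f]$ and $\K[g]$ converge at every point where $\K[\Psi]$ is finite. So the images converge a.e., and hence in $L^1$ by dominated convergence. This proves compactness.

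Now suppose that the sequence converges in $\mathcal X$. After passing to a subsequence, it converges a.e. By induction on the generation and dominated convergence, each $\rho_B$ converges to the value associated with the limit, and $f$ and $g$ do so a.e. As before, the images converge in $L^1$, this time to the image of the limit. This proves continuity.

\textbf{Step 5.} By Schauder's theorem, $T$ has a fixed point $(V,\xi)$. The identity $\widetilde\xi=\xi$ means that $\phi=\one_{B_0}\K[f]$. Hence $U:=V+\phi\in L^p(\sigma)$ satisfies
\[
U=\K[g]+\K[f]+\lambda H=\K[U^p]+\lambda H,
\]
and $\phi\le U\le W+\phi$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{th:sing}]
Choose $B_0$ so that $F\cap B_0$ lies in the given open set, and take a tree in $B_0$ from Lemma \ref{lem:trees}. Since $\K[1]\le C$, a small positive constant $W$ satisfies \eqref{strict} with $\lambda=0$ and $\eta=1$. Proposition \ref{prop:main} gives a solution of $U=\K[U^p]$ with $\phi\le U\le W+\phi$.

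We have $U\ge c\int_\Omega U^pd\sigma>0$. Also, $\Phi_E$ is bounded below in $\Omega$ and bounded above outside $B_0$. Hence $U\sim\Phi_E$ in $\Omega$, and $u=\delta^\gamma U$ is the required solution.
\end{proof}

\begin{corollary}\label{cor:many}
Let $W$ be as in Proposition \ref{prop:main} and let $\varepsilon_0>0$. Then \eqref{NE} has continuum many solutions $U$ with $\|(U-W)^+\|_{L^p(\sigma)}\le\varepsilon_0$.
\end{corollary}

\begin{proof}
Fix $d_1\in(d,n)$ and apply Lemma \ref{lem:trees} with $\omega=W^p\sigma$. For each index $\iota$, let $E_\iota$ be the limit set and let $U_\iota$ be a solution given by Proposition \ref{prop:main}, with $\varepsilon r_0^d\le\varepsilon_0^p$.

Let $\iota'\ne\iota$, and let $B$ be a ball of generation $k$ in the tree with index $\iota$. Since $E_\iota$ and $E_{\iota'}$ are disjoint compact sets, $\Phi_{E_{\iota'}}\le C$ on $B$ for all large $k$. Hence, with constants independent of $k$,
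\[
\int_BU_{\iota'}^p\,d\sigma\le C\big(r_k^{d_1}+r_k^N\big),\qquad\text{whereas}\qquad\int_BU_\iota^p\,d\sigma\ge c\,r_k^d(k+1)^{-\frac1{p-1}}
\]
by \eqref{Phi}. Letting $k\to\infty$, we conclude that $U_\iota\ne U_{\iota'}$.
\end{proof}

\section{Semilinear equations: multiplicity in the supercritical case}\label{sec:super}

In this section $p\ge p^*$, and $p\ge p_0$ if $N=1$. We fix an admissible $F$ and a ball $B_0$ as in Section \ref{sec:sing}.

\subsection{Below the threshold}

\begin{proof}[\sc Proof of Theorem \ref{th:mult}(2)]
Let $\underline U:=\underline u_\lambda/\delta^\gamma$, fix $t\in(\lambda/\lambda^*,1)$ and put $W_1:=t\,\underline u_{\lambda^*}/\delta^\gamma$. Then
\[
W_1\ge t^{1-p}\K[W_1^p]+\lambda H,
\]
and in particular $W_1\ge\underline U$. For $\tau\in(0,1)$, the function $W:=(1-\tau)\underline U+\tau W_1$ is positive and at most $W_1$. By convexity,
\[
W\ge\K\big[(1-\tau)\underline U^p+\tau t^{1-p}W_1^p\big]+\lambda H\ge\big(1+\tau(t^{1-p}-1)\big)\K[W^p]+\lambda H .
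\]
So \eqref{strict} holds, and Corollary \ref{cor:many} provides continuum many solutions $U$. Each of them lies above $\underline U$, and therefore
\[
\|U-\underline U\|_{L^p(\sigma)}\le\tau\|W_1\|_{L^p(\sigma)}+\varepsilon_0 .
\]
Both $\tau$ and $\varepsilon_0$ can be taken arbitrarily small, which proves part (2).

Since $p_0<p_S$, parts (1) and (2) together cover every $p>1$ in every dimension $N>2s$. This completes the proof of Theorem \ref{th:mult}.
\end{proof}

\subsection{At the threshold}
We now construct a datum whose threshold is determined by its behavior near a Cantor set alone. This leaves room for further singularities elsewhere.

\begin{proof}[\sc Proof of Theorem \ref{th:ext}(2)]
Let $U=\K[U^p]$, $U\sim\Phi_E$, be the function built on a tree in $B_0$ in the proof of Theorem \ref{th:sing}. Let $\widetilde B$ be another small ball centered on $F$, disjoint from $B_0$. Define
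\[
\mu:=\one_{\Omega\setminus\widetilde B}\,(\delta^\gamma U)^p\,dx,\qquad\text{so that}\qquad H=\K[\one_{\Omega\setminus\widetilde B}U^p].
\]
We do not normalize $\mu$, since doing so only rescales $\lambda$. Put
\[
\tau_p:=p^{-\frac1{p-1}},\qquad \lambda_p:=\max_{\tau\ge0}(\tau-\tau^p)=\tau_p-\tau_p^p=(p-1)\tau_p^p .
\]

\textbf{Step 1.} There are continuum many solutions for $\lambda=\lambda_p$.

The function $W:=\tau_pU$ satisfies
\[
W=(\tau_p^p+\lambda_p)\K[U^p]=\K\big[(1+(p-1)\one_{\widetilde B})W^p\big]+\lambda_pH .
\]
This is \eqref{strict} with $\widetilde B$ in place of $B_0$, so Corollary \ref{cor:many} applies.

\textbf{Step 2.} We have $\lambda^*=\lambda_p$.

Let $\widetilde U$ solve \eqref{NE} for some $\lambda>0$. Put
\[
E_k:=\Omega\cap\bigcup_{B\in\T_k}B,\qquad \ell_k:=\essinf_{E_k}\frac{\widetilde U}{U}.
\]
The numbers $\ell_k$ are finite and nondecreasing. Since $E_k$ does not meet $\widetilde B$,
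\begin{equation}\label{last}
\widetilde U\ge(\ell_k^p+\lambda)\,\K[\one_{E_k}U^p].
\end{equation}

Let $B\in\T_j$ with $j\ge k$. By \eqref{Ka} and \eqref{Phi}, on $A_B$ we have
\[
\K[\one_{E_k}U^p]\ge c\,r_j^{-d-\alpha}\int_B\Phi_E^p\,d\sigma\ge c\,U,
\]
with $c$ independent of $j$ and $k$. So \eqref{last} gives $\ell_k\ge c\,\ell_k^p$. Hence the $\ell_k$ are bounded and increase to a finite limit $\ell$.

Outside $E_k$ the function $U$ is bounded, so $\K[\one_{E_k}U^p]\ge U-C_k$ for some constant $C_k$. Moreover, $\essinf_{E_j}U\to\infty$ as $j\to\infty$. Divide \eqref{last} by $U$, take the essential infimum over $E_j$ and let $j\to\infty$. We obtain $\ell\ge\ell_k^p+\lambda$ for every $k$. Thus $\lambda\le\ell-\ell^p\le\lambda_p$. Together with Step 1, this proves the theorem.
\end{proof}

\end{document}
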